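\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\kc}{k_{\mathrm{conv}}}
\newcommand{\kp}{k_{\mathrm{poly}}}
\newcommand{\ki}{k_{\mathrm{ind}}}
\DeclareMathOperator{\rot}{rot}

\title{On Venn diagrams with few corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many sides do $n$ convex polygons need in order to form a Venn diagram?
Gr\"unbaum raised this question in 1975, and showed that the order of magnitude of the answer lies between $2^n/n^2$ and $2^n$.
We prove that it is $\Theta(2^n/n^{3/2})$.
Our lower bound holds for all Venn diagrams, and for every $n$ the upper bound is attained by a simple one.
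This solves, up to a constant factor, the problem of Carroll, Ruskey and Weston to find a tight bound for simple and non-simple diagrams.
We also prove their conjecture that every $n$-Venn diagram of convex $k$-gons satisfies $k\ge (2^n-2-n)/(n(n-2))$.
For polygons that need not be convex, we show that the answer is $\Theta(2^{n/2}/n)$.
For independent families of convex polygons, in which the regions may be disconnected, we show that the number of sides needed is smaller than for Venn diagrams by an unbounded factor, but is at least $\Omega(2^n/n^{5/3})$.
Lastly, we construct simple Venn diagrams of $n$ congruent convex polygons for every~$n$.
The main construction uses products of symmetric chain partitions, and the matching lower bound uses the Szemer\'edi--Trotter theorem.
\end{abstract}

\maketitle

\section{Introduction}

Consider $n$ simple closed curves in the plane, indexed by $[n]:=\{1,\dots,n\}$, any two of which have finitely many points in common.
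The \emph{region} of a set $S\subseteq[n]$ consists of the points that lie inside the curves of~$S$ and outside all other curves.
The curves form an \emph{independent family} if all $2^n$ regions are nonempty, and an \emph{$n$-Venn diagram} if all regions are nonempty and connected.
A point on more than one curve is a \emph{crossing}, and a diagram is \emph{simple} if no crossing lies on three curves.

Venn~\cite{Ven80} showed that such diagrams exist for all~$n$, and another general construction is due to Edwards~\cite{Edw89}.
Much of the later work, surveyed by Ruskey and Weston~\cite{RW05}, asks how regular or how economical a Venn diagram can be.
For example, Griggs, Killian and Savage~\cite{GKS04} found rotationally symmetric diagrams for all prime~$n$, and Dzoba~\cite{Dzo26} recently found simple symmetric ones for $n=17,19,23$.
Gr\"unbaum~\cite{Gru75} showed that for every~$n$ all curves can be convex, and Bultena, Gr\"unbaum and Ruskey~\cite{BGR99} characterized the diagrams that have a convex drawing.

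\subsection{Minimizing the number of crossings and corners}

One measure for the complexity of a diagram is its number of crossings.
Bultena and Ruskey~\cite{BR98} proved that it is at least $\lceil(2^n-2)/(n-1)\rceil$.
Brenner, Gregor, M\"utze and Verciani~\cite{BGMV25} came within a factor of $2+o(1)$ of this bound for all~$n$, and within a factor of $1+o(1)$ for powers of~2.
This determines the order of magnitude of the minimum.

In this paper we do the same for the corresponding geometric measure, the number of corners needed to draw the curves as polygons.
By a \emph{$k$-gon} we mean a simple closed polygon with at most $k$ sides.
Let $\kc(n)$ be the smallest $k$ for which there is an $n$-Venn diagram of convex $k$-gons.
We define $\kp(n)$ in the same way for arbitrary $k$-gons, and $\ki(n)$ for independent families of convex $k$-gons.

Independent families of convex polygons were considered in 1951 by R\'enyi, R\'enyi and Sur\'anyi~\cite{RRS51}, and the question for Venn diagrams goes back to Gr\"unbaum~\cite{Gru75}.
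His construction and the observation that two convex $k$-gons cross at most $2k$ times give, for $n\ge4$,
\[ \frac{2^n-2}{n(n-1)}\le \ki(n)\le\kc(n)\le 2^{n-2}. \]
Carroll~\cite{Car00} found Venn diagrams of six triangles.
Carroll, Ruskey and Weston~\cite{CRW07} showed that $\kc(7)=4$, and that every \emph{simple} $n$-Venn diagram of convex $k$-gons satisfies
\begin{equation}
\label{eq:crw}
k\ge\frac{2^n-2-n}{n(n-2)}.
\end{equation}
They asked whether~\eqref{eq:crw} is tight for $n>7$, posed the problem of finding a tight bound for simple and non-simple diagrams, and conjectured that~\eqref{eq:crw} holds for non-simple diagrams as well.
To our knowledge, the gap of order $n^2$ between the two bounds has not been narrowed since~1975.

\subsection{Our results}

Our main result closes this gap.
Neither of the earlier bounds has the right order of magnitude.

\begin{theorem}
\label{thm:convex}
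There are constants $c_1,c_2>0$ such that the following holds for all $n\ge2$.
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item There is a simple $n$-Venn diagram of convex $k$-gons with $k\le c_1\cdot 2^n/n^{3/2}$.
\item In every $n$-Venn diagram of convex polygons, simple or not, the polygons have at least $c_2\cdot 2^n/\sqrt n$ sides in total.
\end{enumerate}
In particular, we have $\kc(n)=\Theta(2^n/n^{3/2})$.
\end{theorem}

It follows that the largest number of convex $k$-gons that form a Venn diagram is
\[ \log_2k+\tfrac32\log_2\log_2k+O(1). \]
Part~(ii) implies the conjecture of Carroll, Ruskey and Weston for large~$n$.
A short separate argument proves it for all~$n$.

\begin{theorem}
\label{thm:crw}
For $n\ge3$, every $n$-Venn diagram of convex $k$-gons satisfies~\eqref{eq:crw}.
\end{theorem}

We also determine the order of magnitude when convexity is dropped.

\begin{theorem}
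\label{thm:poly}
We have $\kp(n)=\Theta(2^{n/2}/n)$, and the upper bound is attained by simple diagrams.
\end{theorem}

The earlier bounds do not distinguish Venn diagrams from independent families.
It turns out that the two problems have different answers, so the connectedness of the regions is essential in Theorem~\ref{thm:convex}~(ii).

\begin{theorem}
\label{thm:ind}
There is a constant $c>0$ such that for all large $n$ we have
\[ c\cdot\frac{2^n}{n^{5/3}}\le\ki(n)\le e^{-c\sqrt{\ln n}}\cdot\frac{2^n}{n^{3/2}}. \]
In particular, $\kc(n)/\ki(n)\to\infty$.
\end{theorem}

Table~\ref{tab:bounds} summarizes these bounds.
Our last result concerns the shape of the polygons.
The curves of a symmetric diagram are congruent, but symmetric diagrams require $n$ to be prime.
Congruence alone puts no restriction on~$n$.
We are not aware of an earlier construction of this kind for all~$n$.

\begin{theorem}
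\label{thm:congruent}
For every $n\ge2$ there is a simple $n$-Venn diagram of congruent convex polygons.
\end{theorem}

\begin{table}[h]
\caption{The number of sides needed per polygon.}
\label{tab:bounds}
\begin{tabular}{lll}
\toprule
 & earlier bounds known to us & this paper \\
\midrule
$\kc(n)$ & $\Omega(2^n/n^2)$ and $O(2^n)$ & $\Theta(2^n/n^{3/2})$ \\
$\kp(n)$ & $\Omega(2^{n/2}/n)$ (trivial) and $O(2^n)$ & $\Theta(2^{n/2}/n)$ \\
$\ki(n)$ & $\Omega(2^n/n^2)$ and $O(2^n)$ & $\Omega(2^n/n^{5/3})$ and $o(2^n/n^{3/2})$ \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Recognizing Venn diagrams}

In all constructions, we verify that the regions are connected by counting crossings.

\begin{lemma}
\label{lem:euler}
An independent family of $n\ge2$ curves with exactly $2^n-2$ crossings, each of them on exactly two curves, is a simple Venn diagram.
\end{lemma}

\begin{proof}
Two disjoint curves cut the plane into only three parts, so any two curves of the family meet.
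Their union is therefore a connected 4-regular plane multigraph with $2^n-2$ vertices.
By Euler's formula it has $2^n$ faces, so each region is a single face.
\end{proof}

\subsection{Proof ideas}

Rotate a ray around a point that lies inside all polygons of a convex diagram, and record the order in which it meets them.
Most subsets of~$[n]$ have size $n/2\pm O(\sqrt n)$, and each of them has only one region.
Hence most changes of this order happen in the $O(\sqrt n)$ middle positions, and new curves rarely enter these positions.
This suggests that a typical side meets only $O(\sqrt n)$ curves, so that $\Omega(2^n/\sqrt n)$ sides are needed.
The difficulty is that in a non-simple diagram, many curves can enter the middle positions at a single crossing.
We control such crossings by applying the Szemer\'edi--Trotter theorem to a nested sequence of bands of positions.

For the upper bound we use grids, in which about $\sqrt n$ parallel segments cross about $\sqrt n$ other parallel segments.
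A grid has the desired ratio of regions to sides, and its regions form a product of two chains of sets.
The product of two symmetric chain partitions splits the Boolean lattice into such grids.
We join the grids recursively into a simple diagram, spending one additional curve at each level of the recursion to bring the curves into an order that fits the next piece.
This gives the right total number of corners, but some curves get far too many.
We then use $O(\log n)$ further curves to combine many copies of the construction, in which the roles of the curves are shifted cyclically.

The same shifting is used for Theorem~\ref{thm:poly}, where two diagrams with about $n/2$ curves each are stretched and laid across each other.
Theorem~\ref{thm:ind} comes from a connection to halving lines, and Theorem~\ref{thm:congruent} from perturbing a circle.

\section{Strips of convex functions}
\label{sec:strips}

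\subsection{Preliminaries}

Let $W$ be a finite set, whose elements we call \emph{wires}.
A \emph{word} is a sequence of distinct wires, possibly empty, and we also treat it as the set of its letters.
We write $P(\pi)$ for the family of all prefixes of a word~$\pi$, viewed as sets, including $\emptyset$ and $\pi$ itself.
The word $\rot(\pi)$ is obtained from $\pi$ by moving its last letter to the front.
For a family~$\cF$ of sets and a wire~$z$ we define $\cF+z:=\{S\cup\{z\}\mid S\in\cF\}$.

A \emph{strip} on~$W$ is a family $(f_w)_{w\in W}$ of convex piecewise linear functions on a compact interval, subject to the following conditions.
Only finitely many points lie on more than one graph, and we again call them crossings.
Each crossing lies on exactly two graphs, which change their order there, and no crossing lies over an endpoint of the interval.
A \emph{bend} of~$w$ is a point where the slope of~$f_w$ changes.
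The strip runs \emph{from $\pi$ to~$\rho$} if these words list the wires from bottom to top at the left and right endpoint, respectively.

A set $S\subseteq W$ is \emph{present} at~$x$ if $f_u(x)<f_v(x)$ for all $u\in S$ and $v\in W\setminus S$.
The sets $\emptyset$ and $W$ are present everywhere.
Each crossing makes exactly one set start to be present, namely the set formed by the wires below the crossing and the lower of the two wires leaving it.
After the left endpoint, a set can start to be present only in this way.
A strip \emph{represents} a family $\cF\subseteq2^W$ if every set in~$\cF$ is present precisely on some nonempty interval, and no other set is present anywhere.

We use four basic operations.
\begin{itemize}[leftmargin=5mm]
\item The \emph{mirror image} of a strip is obtained by substituting $-x$ for~$x$.
It represents the same family and runs in the opposite direction.
\item We can add a new wire \emph{on top} or \emph{at the bottom}, as a constant function.
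\item Let $\Sigma$ and $\Sigma'$ be strips on~$W$ such that $\Sigma$ ends with the word~$\rho$ with which $\Sigma'$ starts.
To form their \emph{concatenation}, rescale them to the intervals $[0,1]$ and $[2,3]$, and interpolate each wire linearly on~$[1,2]$.
This creates no crossings.
Then add $M(|x-1|+|x-2|)$ to all functions, which does not change their order anywhere and makes them convex for large~$M$.
Each wire gains at most two bends.
\item Let $U,A,B,V$ be disjoint words.
The \emph{swap} $UABV\to UBAV$ is the strip on~$[0,1]$ in which each wire is the linear function that leads from its position in the first word to its position in the second.
The wires of~$A$ are parallel, and so are those of~$B$, so no three wires meet in a point.
A swap in which $A$ or $B$ is a single letter is called a \emph{move}.
\end{itemize}

\begin{lemma}
\label{lem:basic}
These operations have the following properties.
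\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item The swap $AB\to BA$ represents $\{S\cup T\mid S\in P(A),\,T\in P(B)\}$.
\item A move $\pi\to\rho$ represents $P(\pi)\cup P(\rho)$.
\item If $\Sigma$ ends with~$\rho$ and represents~$\cF$, if $\Sigma'$ starts with~$\rho$ and represents~$\cF'$, and if $\cF\cap\cF'=P(\rho)$, then their concatenation represents $\cF\cup\cF'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a swap, presence is described by linear inequalities, so it holds on an interval.
In~(i), only the stated sets can be present.
All of them occur, as the four cells around the crossing of the $i$th wire of~$A$ and the $j$th wire of~$B$ lie above $i-1$ or $i$ wires of~$A$ and above $j-1$ or $j$ wires of~$B$.
If $A$ or $B$ is a single letter, then each of these sets is a prefix of $AB$ or of~$BA$, which gives~(ii).
In~(iii), the sets present on~$[1,2]$ are those of~$P(\rho)$, and for each of them $[1,2]$ joins its two intervals.
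\end{proof}

\subsection{Two ways of adding wires}

The first lemma, applied to a strip and its mirror image, is the reflection step that Akitaya, Cardinal, Felsner, Kleist and Lauff~\cite{ACF24} use to construct facet-Hamiltonian cycles in permutahedra.

\begin{lemma}
\label{lem:double}
Let $\Sigma$ and $\Sigma'$ be strips on~$W$ that run from $\pi$ to~$\rho$ and from $\rho$ to~$\sigma$, respectively, and that both represent~$\cF$.
Let $z\notin W$.
Then the concatenation of $\Sigma$ with $z$ on top, the move $\rho z\to z\rho$, and $\Sigma'$ with $z$ at the bottom runs from $\pi z$ to~$z\sigma$ and represents $\cF\cup(\cF+z)$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:basic}~(iii) twice.
The first part represents $\cF\cup\{W\cup\{z\}\}$ and the move represents $P(\rho)\cup(P(\rho)+z)$.
These families intersect in $P(\rho z)$, and their union is $\cF\cup(P(\rho)+z)$.
The last part represents $\{\emptyset\}\cup(\cF+z)$, which intersects this union in~$P(z\rho)$.
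\end{proof}

If $\Sigma'$ is the mirror image of~$\Sigma$, we call the result the \emph{double} of~$\Sigma$.
It runs from $\pi z$ to $z\pi=\rot(\pi z)$, whatever the word at the end of~$\Sigma$ is.
For a nonempty word~$\pi$, let $\Delta(\pi)$ be the strip obtained by starting with its first letter as a single wire and doubling with each of the remaining letters in turn.
It runs from $\pi$ to $\rot(\pi)$ and represents all subsets of~$\pi$.

The second lemma attaches a strip with two wires fewer.
The two moves in its proof are similar to the way in which Killian, Ruskey, Savage and Weston~\cite{KRSW04} quadrangulate the face between two neighboring symmetric chains.

\begin{lemma}
\label{lem:attach}
Let $\Sigma^+$ be a strip on~$W$ that ends with $UuvV$, where $u$ and $v$ are wires, and that represents a family~$\cF^+$ in which every set containing~$v$ also contains~$u$.
Let $\Sigma^-$ be a strip on $W\setminus\{u,v\}$ that starts with~$UV$ and represents~$\cF^-$.
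Then there is a strip that starts with the same word as~$\Sigma^+$ and represents $\cF^+\cup(\cF^-+v)$.
Each wire has at most six bends more than in $\Sigma^+$ and~$\Sigma^-$ together.
\end{lemma}

\begin{proof}
We concatenate $\Sigma^+$, the two moves $UuvV\to vUuV\to vUVu$, and $\Sigma^-$ with $v$ at the bottom and $u$ on top.
Apart from the prefixes of the words with which they start, the first move represents the sets in $P(U)+v$, and the second one those in $(P(UV)\setminus P(U))+v$.
These sets contain $v$ but not~$u$, so they are not in~$\cF^+$.
By Lemma~\ref{lem:basic}~(iii), the first three parts together represent $\cF^+\cup(P(UV)+v)$.
The last part represents $\{\emptyset,W\}\cup(\cF^-+v)$.
The intersection of these two families is $\{\emptyset,W\}\cup(P(UV)+v)=P(vUVu)$, so Lemma~\ref{lem:basic}~(iii) applies once more.
\end{proof}

\subsection{From strips to Venn diagrams}

A \emph{Venn strip} is a strip that starts and ends with the same word and has the following property: after identifying the two endpoints of its interval, every set of wires is present precisely on some nonempty connected subset of the resulting circle.
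A Venn strip on $n$ wires has exactly $2^n-2$ crossings.
Indeed, two sets of the same size are never present simultaneously, so every set other than $\emptyset$ and~$W$ starts to be present exactly once around the circle.

\begin{lemma}
\label{lem:polygons}
If there is a Venn strip on $n\ge2$ wires with at most $b$ bends per wire, then there is a simple $n$-Venn diagram of convex $(b+4)$-gons.
\end{lemma}

\begin{proof}
Extend all functions to convex functions on~$\mathbb R$, with a common steep slope $-M$ on the left and $M$ on the right.
Let $p_w$ be the position of~$w$ in the word at the two ends, and for large $H$ let $K_w:=\{(x,y)\mid f_w(x)\le y\le H-p_w\}$.
The boundary of~$K_w$ is a convex $(b+4)$-gon.
The three sides added to each graph are nested in the order of the~$p_w$, so the only crossings are the $2^n-2$ crossings of the strip.
If $S$ is present at~$x$, then a point $(x,y)$ with $y<H-n$ that lies above the graphs of~$S$ and below the others belongs to the region of~$S$.
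Now apply Lemma~\ref{lem:euler}.
\end{proof}

The next lemma assembles a Venn strip from many smaller strips.

\begin{lemma}
\label{lem:assemble}
Let $r\ge0$, and for $t=1,\dots,2^r$ let $\Sigma_t$ be a strip on~$W$ from $\pi_{t-1}$ to~$\pi_t$ that represents~$2^W$.
Then there is a Venn strip on~$W$ and $r+1$ new wires whose first word has the prefix~$\pi_0$.
It is a concatenation of $2^{r+1}$ moves and of two copies of each~$\Sigma_t$, where the copies may be mirrored and have the new wires added on top or at the bottom.
In each of the moves, every wire of~$W$ has exactly one crossing.
\end{lemma}

\begin{proof}
Let the new wires be $z_1,\dots,z_{r+1}$.
By induction on~$r$, we first construct a strip that represents all subsets of $W\cup\{z_1,\dots,z_r\}$, consists of $2^r-1$ moves and one copy of each~$\Sigma_t$, and runs from $\pi_0z_1\cdots z_r$ to $U_r\pi_{2^r}V_r$.
Here $U_0$ and $V_0$ are empty, and $U_r:=z_r$ and $V_r:=z_1\cdots z_{r-1}$ for $r\ge1$.

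For $r=0$ we take~$\Sigma_1$.
For $r\ge1$ let $h:=2^{r-1}$.
Applying the induction hypothesis to $\Sigma_1,\dots,\Sigma_h$ gives a strip from $\pi_0V_r$ to $U_{r-1}\pi_hV_{r-1}$.
Applying it to the mirror images of $\Sigma_{2h},\dots,\Sigma_{h+1}$, and mirroring the result, gives a strip from $U_{r-1}\pi_hV_{r-1}$ to $\pi_{2h}V_r$.
We combine the two by Lemma~\ref{lem:double} with $z=z_r$.

Now let $\pi:=\pi_0z_1\cdots z_r$ and $z:=z_{r+1}$.
The double of our strip runs from $\pi z$ to~$z\pi$ and represents all sets.
We append the move $z\pi\to\pi z$.
By Lemma~\ref{lem:basic}~(ii), this move only prolongs the intervals of the prefixes of~$z\pi$ and, once the endpoints are identified, those of the prefixes of~$\pi z$.
So the result is a Venn strip.
It contains $2(2^r-1)+2$ moves, and in each of them a new wire passes across all of~$W$.
\end{proof}

\section{Construction of a strip with few bends}
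\label{sec:few}

The following lemma is the core of the upper bound.
The way in which its proof splits a family into two parts is the recursive step in the symmetric chain partition of de~Bruijn, van Ebbenhorst Tengbergen and Kruyswijk~\cite{BTK51}.
We write $\beta_i:=\binom{i}{\lfloor i/2\rfloor}$, and we use the standard facts that $\beta_i\le2^i/\sqrt{i+1}$, and that $\beta_i$ counts the walks with $i$ steps $\pm1$ that start at~0 and never become negative.

\begin{lemma}
\label{lem:few}
Let $m\ge0$, and let $\pi$ be a word of length $N=4m+1$.
There is a strip from $\pi$ to $\rot(\pi)$ that represents all subsets of~$\pi$ and has at most $96\cdot2^N/\sqrt N$ bends in total.
\end{lemma}

\begin{proof}
For disjoint words $A,X,B,Y,Z$ we define
\[ \cF(A,X,B,Y,Z):=\{S\subseteq AXBYZ\mid S\cap A\in P(A)\text{ and }S\cap B\in P(B)\}. \]
Whenever $|Z|=|X|+|Y|+1$, we construct a strip $\Gamma(A,X,B,Y,Z)$ that represents this family and runs from $AXBYZ$ to $\rot(AXBYZ)$.
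We use induction on~$|Z|$.

Write $Z=Z'z$.
It suffices to find a strip~$\Sigma$ that starts with $AXBYZ'$ and represents $\cF(A,X,B,Y,Z')$, because then the double of~$\Sigma$ has the required properties.
There are three cases.

\emph{Case 1: $X$ and $Y$ are empty.}
Then $Z'$ is empty, and by Lemma~\ref{lem:basic}~(i) we can take for $\Sigma$ the swap $AB\to BA$.

\emph{Case 2: $X$ is nonempty.}
Write $X=vX'$.
Let $\Sigma^+:=\Gamma(Av,X',B,Y,Z')$, which starts with $AXBYZ'$ and represents $\cF^+:=\cF(Av,X',B,Y,Z')$.
If $A$ is empty, then $\cF^+=\cF(A,X,B,Y,Z')$, and we take $\Sigma:=\Sigma^+$.

Otherwise write $A=A'u$.
A set of $\cF(A,X,B,Y,Z')$ is missing from~$\cF^+$ if and only if it contains $v$ but not~$u$.
Consequently,
\[ \cF(A,X,B,Y,Z')=\cF^+\cup(\cF^-+v),\quad\text{where }\cF^-:=\cF(A',X',B,Y,Z'). \]
Let $\Sigma^-$ be the mirror image of $\Gamma(A',X',B,Y,Z')$.
It represents~$\cF^-$ and starts with the word $\rot(A'X'BYZ')$, while $\Sigma^+$ ends with $\rot(A'uvX'BYZ')$.
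As $Z'$ is nonempty, both rotations move the last letter of~$Z'$, so the two words have the form $UV$ and~$UuvV$.
Lemma~\ref{lem:attach} now yields~$\Sigma$.

\emph{Case 3: $X$ is empty and $Y$ is nonempty.}
We proceed as in Case~2, with $B$ and $Y$ in the roles of $A$ and~$X$.

The strip claimed in the lemma is $\Gamma(A,X,B,Y,Z)$, where $A$ and $B$ are empty and $\pi=XYZ$ with $|X|=|Y|=m$.
It remains to count its bends.

Consider the recursion tree, in which every node has at most two children.
Because of the doubling, the strip of a node at depth~$d$ occurs $2^d$ times in the final strip.
Each node adds at most $2\cdot6+4=16$ bends to each of its own wires, namely six in each of the two copies of~$\Sigma$ and four in the doubling step.
It adds no bends to any other wire, since those are added later as constant functions.

Fix a depth $d\in\{0,\dots,2m\}$, and let $i:=\min\{d,m\}$, $j:=d-i$ and $h:=2m-d$.
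On the way from the root to a node at depth~$d$, first $|A|$ performs a nonnegative walk with $i$ steps~$\pm1$, and then $|B|$ performs such a walk with $j$ steps.
So there are $\beta_i\beta_j$ nodes at this depth.
The sum of $|A|+1$ over all walks with $i$ steps is~$2^i$, because one step replaces a term $\ell+1$ by $(\ell+2)+\ell$, also for $\ell=0$.
Likewise, the sum of $|B|+1$ over all walks with $j$ steps is~$2^j$.
A node at depth~$d$ has $|A|+|B|+2h+1$ wires, so the numbers of wires of these nodes sum to at most
\[ 2^i\beta_j+2^j\beta_i+2h\beta_i\beta_j. \]
We have $i,j\ge m-h$, so both $(i+1)(h+1)$ and $(j+1)(h+1)$ are at least $m+1$.
Hence $\beta_i/2^i$ and $\beta_j/2^j$ are at most $\min\{1,\sqrt{(h+1)/(m+1)}\}$, and the displayed sum is at most $2^{d+1}(h+1)^{3/2}/\sqrt{m+1}$.
The total number of bends is thus at most
\[ \sum_{h=0}^{2m}16\cdot4^{2m-h}\cdot\frac{2(h+1)^{3/2}}{\sqrt{m+1}}\le\frac{96\cdot2^{4m}}{\sqrt{m+1}}\le\frac{96\cdot2^N}{\sqrt N}, \]
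where we used that $\sum_{h\ge0}(h+1)^24^{-h}=80/27<3$ and $m+1\ge N/4$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:convex} and~\ref{thm:crw}}

\subsection{Distributing the bends evenly}

\begin{proof}[Proof of Theorem~\ref{thm:convex}~(i)]
Applying Lemma~\ref{lem:assemble} with $r=0$ to $\Delta(12\cdots(n-1))$ gives a Venn strip for every $n\ge2$.
By Lemma~\ref{lem:polygons} we may therefore assume that $n$ is large.
Choose an integer~$r$ with $\log_2n\le r<\log_2n+4$ such that $N:=n-r-1$ is congruent to~1 modulo~4.
Let $\Gamma$ be the strip given by Lemma~\ref{lem:few} for a word~$\pi$ of length~$N$.

For $t=1,\dots,2^r$, let $\Sigma_t$ be obtained from~$\Gamma$ by renaming the wires so that it starts with $\rot^{t-1}(\pi)$.
Then it ends with $\rot^t(\pi)$.
In any $N$ consecutive strips~$\Sigma_t$, each wire plays the role of every wire of~$\Gamma$ exactly once, so it has at most $96\cdot2^N/\sqrt N$ bends in them.
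Lemma~\ref{lem:assemble} yields a Venn strip on $n$ wires that is concatenated from $2^{r+2}$ parts.
The number of bends of each wire is at most
\[ 2\left\lceil\frac{2^r}{N}\right\rceil\cdot\frac{96\cdot2^N}{\sqrt N}+2^{r+3}\le\frac{192\cdot2^n}{N^{3/2}}+O(n)=(192+o(1))\frac{2^n}{n^{3/2}}. \]
Lemma~\ref{lem:polygons} completes the proof.
\end{proof}

\subsection{Sweeping a convex diagram}

For the rest of this section we fix an $n$-Venn diagram of convex polygons, $n\ge2$, and we let $s$ be their total number of sides.
Choose a point~$o$ inside all polygons that lies on no line through two points that are corners or crossings.
We rotate a ray counterclockwise around~$o$.
It always meets each curve exactly once.
If it contains no crossing, we assign the \emph{positions} $1,\dots,n$ to the curves by increasing distance from~$o$.

For a crossing~$v$, let $d(v)$ be the number of curves through~$v$.
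Just before and just after the ray passes~$v$, these curves occupy the same interval $I(v)\subseteq[n]$ of $d(v)$ positions, and all other curves keep their positions.
We say that $v$ \emph{closes gap~$j$} if $j,j+1\in I(v)$.
Thus $v$ closes $d(v)-1$ gaps.

For $1\le j\le n-1$, consider the points that lie strictly between the curves in positions $j$ and~$j+1$.
They form the union of the regions of all sets of size $n-j$, which has $\binom nj\ge2$ components.
Around~$o$, these components are separated from each other precisely by the crossings that close gap~$j$.
It follows that
\begin{equation}
\label{eq:gap}
\text{gap $j$ is closed by exactly $\tbinom nj$ crossings,}
\end{equation}
and summing over~$j$ gives
\begin{equation}
\label{eq:total}
\sum_v(d(v)-1)=2^n-2.
\end{equation}
These identities allow us to extend the corner count of~\cite{CRW07} to non-simple diagrams.

\begin{proof}[Proof of Theorem~\ref{thm:crw}]
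Any two of the curves have at least two common points.
Between two consecutive ones, one curve runs strictly outside the other.
This outer arc has a corner in its relative interior, as otherwise it would be a chord of the inner polygon.
We charge one such corner, for every pair of curves and every such arc.
By~\eqref{eq:total}, the number of charges is $\sum_v\binom{d(v)}2\ge2^n-2$.

A corner of a curve is charged at most once for each other curve that it lies strictly outside of.
So it is charged at most $n-2$ times, unless it lies strictly outside all other curves.
In that case it lies on one of the $n$ open arcs into which the crossings that close gap $n-1$ cut the boundary of the unbounded region.
Such an arc contains no crossing, so the corners on it are charged at most $n-1$ times altogether.
Hence $2^n-2\le(n-2)s+n$, and $s\le nk$ gives~\eqref{eq:crw}.
\end{proof}

\subsection{Counting crossings in bands}

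Let $\mu:=\lfloor n/2\rfloor$.
For an integer $w\ge1$ we define the \emph{band} $J_w:=\{j\in[n]\mid\mu-w<j\le\mu+w\}$.
An \emph{entry} into~$J_w$ is a pair of a crossing and a curve whose position changes at this crossing from outside~$J_w$ to inside~$J_w$.
Let $E(w)$ be the number of entries during one rotation, and let $N(w):=s+E(w)$.
For $w\ge n$ we have $J_w=[n]$ and $N(w)=s$.

The Szemer\'edi--Trotter theorem~\cite{ST83} states that $p$ points and $\ell$ lines in the plane have $O(p^{2/3}\ell^{2/3}+p+\ell)$ incidences.
We need the following standard consequence.
If each of the points lies on at least $r\ge2$ of the lines, then the number~$I$ of incidences satisfies
\begin{equation}
\label{eq:st}
I=O(\ell^2/r^2+\ell).
\end{equation}
For $r$ above a suitable constant this follows by substituting $p\le I/r$, and for smaller~$r$ it follows from $I\le\ell(\ell-1)$.

\begin{lemma}
\label{lem:band}
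There is an absolute constant $C\ge1$ such that for all integers $w\ge1$ and reals $r\ge2$,
\[ \sum_{v:\ I(v)\subseteq J_w,\ d(v)\ge r}d(v)\le C\cdot N(w)\left(\frac w{r^2}+1\right). \]
\end{lemma}

\begin{proof}
Let $b:=|J_w|$, so $b\le2w$ and $b\le n\le N(w)$.
For a ray that contains no corner and no crossing, call a side \emph{active} if the ray meets it at a position in~$J_w$.
There are exactly $b$ active sides, so at most $b$ sides become active at any one moment.
A side can become active only at its first corner or at an entry of its curve.
Hence there are at most $N(w)$ activations during one rotation.

We cut the plane greedily into sectors, using rays without corners and crossings, such that every sector contains at most $2b$ activations and all but one contain at least~$b$.
There are at most $N(w)/b+1\le2N(w)/b$ sectors, and in each of them at most $3b$ sides are ever active.
A crossing~$v$ with $I(v)\subseteq J_w$ lies on $d(v)$ sides that are active just after the ray passes~$v$.
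These sides span distinct lines, because no two curves share a segment.
By~\eqref{eq:st}, each sector therefore contributes $O(b^2/r^2+b)$ to the sum.
Multiplying by the number of sectors proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}~(ii)]
With $C$ from Lemma~\ref{lem:band}, we define the constants
\[ r:=72C,\qquad C':=C(r^2+1),\qquad\tau:=\frac1{2(1+6Cr)}. \]
We may assume that $n\ge r^4$, so that $R:=\sqrt n/r\ge r$.
A crossing~$v$ is \emph{light} if $d(v)<r$, \emph{medium} if $r\le d(v)\le R$, and \emph{heavy} if $d(v)>R$.
Lemma~\ref{lem:band} with $w=n$ and threshold~$R$ gives
\begin{equation}
\label{eq:heavy}
\sum_{v\text{ heavy}}d(v)\le C's.
\end{equation}
Splitting the medium crossings into the classes $2^ir\le d(v)<2^{i+1}r$, and applying the lemma to each class, gives
\begin{equation}
\label{eq:medium}
\sum_{\substack{v\text{ medium}\\I(v)\subseteq J_w}}d(v)^2\le\sum_{i\ge0:\ 2^ir\le R}2^{i+1}r\cdot C\,N(w)\left(\frac w{4^ir^2}+1\right)\le4C\,N(w)\left(\frac wr+R\right).
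\end{equation}

By Chebyshev's inequality there is an integer~$w_0$ with $\sqrt n\le w_0=O(\sqrt n)$ and
\begin{equation}
\label{eq:tail}
\sum_{j:\ |j-\mu|>w_0}\binom nj\le\tau2^n.
\end{equation}
For $i\ge0$ let $w_i:=4^iw_0$, and let $u_i$ be an integer in $(w_i,2w_i]$ for which $N(u_i)$ is smallest.
As $N(u_i)=s$ for large~$i$, the maximum $M:=\max_iN(u_i)$ exists.
Since $R\le w_i$ and $u_{i+1}>4w_i$, we have:
\begin{equation}
\label{eq:inside}
\text{if $v$ is not heavy and closes a gap $j$ with $|j-\mu|\le2w_i$, then $I(v)\subseteq J_{u_{i+1}}$.}
\end{equation}

We first bound~$M$.
A crossing~$v$ causes at most $d(v)$ entries into~$J_w$, and it causes none unless it closes one of the gaps $\mu-w$ and $\mu+w$.
In particular, it causes entries for at most $d(v)$ values of~$w$.
Consider the sum of $E(w)$ over the $w_i$ integers $w\in(w_i,2w_i]$.
By~\eqref{eq:heavy}, the heavy crossings contribute at most $w_iC's$.
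By~\eqref{eq:gap} and~\eqref{eq:tail}, the light crossings contribute at most $r\tau2^n$.
By~\eqref{eq:inside} and~\eqref{eq:medium}, together with $u_{i+1}\le8w_i$ and $R\le w_i/r$, the medium crossings contribute at most $36CMw_i/r=Mw_i/2$.
Dividing by~$w_i$, we obtain
\[ N(u_i)\le s+C's+\frac{r\tau2^n}{w_0}+\frac M2 \]
for all~$i$, and therefore
\begin{equation}
\label{eq:M}
M\le2(1+C')s+\frac{2r\tau2^n}{w_0}.
\end{equation}

We now estimate the sum in~\eqref{eq:total}.
By Lemma~\ref{lem:band} with threshold~2, the crossings with $I(v)\subseteq J_{u_1}$ contribute at most $CM(u_1/4+1)\le3Cw_0M$.
The heavy crossings contribute at most~$C's$.
By~\eqref{eq:inside}, all remaining crossings close only gaps~$j$ with $|j-\mu|>w_0$, so by~\eqref{eq:gap} and~\eqref{eq:tail} they contribute at most~$\tau2^n$.
Using~\eqref{eq:M}, we arrive at
\[ 2^n-2\le\big(6C(1+C')w_0+C'\big)s+(1+6Cr)\tau2^n=O(\sqrt n)\cdot s+2^{n-1}. \]
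This shows that $s=\Omega(2^n/\sqrt n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:poly}}

We first construct diagrams in which one straight line passes through all regions, and in which no curve has much more than its share of the crossings.

\begin{lemma}
\label{lem:axis}
For all large~$m$ there is a simple $m$-Venn diagram of $O(2^m/m)$-gons such that the $x$-axis meets every region.
Moreover, the axis meets the curves in exactly $2^m$ points, and in each of them it crosses a single side.
\end{lemma}

\begin{proof}
Let $r:=\lceil\log_2m\rceil$ and $N:=m-r-1$.
We use an auxiliary wire~$*$, which will become the axis.
Call a strip \emph{good} if every set of wires other than~$*$ is, somewhere, precisely the set of wires below~$*$.
The strip with the single wire~$*$ is good, and Lemma~\ref{lem:double} turns good strips into a good strip.
So $\Delta:=\Delta({*}z_1\cdots z_N)$ is good.
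It runs from ${*}z_1\cdots z_N$ to $z_N{*}z_1\cdots z_{N-1}$.
It has fewer than $2^{N+1}$ crossings, and by induction exactly $2^N-1$ of them lie on~$*$.

The first crossing of~$\Delta$ is between $*$ and~$z_1$, and the set $\{*\}$ is present only before it.
Let $\Delta'$ be obtained by cutting off an initial part of~$\Delta$ that contains just this crossing, and appending the move that exchanges $z_N$ and~$*$.
By Lemma~\ref{lem:basic}, the strip $\Delta'$ again represents all sets.
It is good, it has $2^N-1$ crossings on~$*$, and it runs from $z_1{*}z_2\cdots z_N$ to ${*}z_Nz_1\cdots z_{N-1}$.
Thus both strips rotate the word $z_1\cdots z_N$, while $\Delta$ takes $*$ from the first to the second position and $\Delta'$ takes it back.

For $t=1,\dots,2^r$, let $\Sigma_t$ be $\Delta$ for odd~$t$ and $\Delta'$ for even~$t$, renamed so that the wires other than~$*$ start in the order $\rot^{t-1}(z_1\cdots z_N)$.
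The numbers of crossings of a wire in $\Delta$ and in~$\Delta'$ differ by at most one, so each wire~$z_i$ has $O(2^N)$ crossings in any $N$ consecutive strips~$\Sigma_t$.
Lemma~\ref{lem:assemble} yields a Venn strip on $m+1$ wires in which $*$ is the lowest wire at both ends.
This strip is good, as it is built by Lemma~\ref{lem:double} and one final move.
The wire~$*$ has $2^{r+1}(2^N-1)+2^{r+1}=2^m$ crossings.
Every other wire has $O(2^{r+N}/N+m2^r)=O(2^m/m)$ crossings.

We now redraw this strip with the same sequence of crossings, giving up convexity.
The wire~$*$ becomes the $x$-axis, and the other wires are drawn horizontally except at crossings.
At each crossing, one of the two wires that is different from~$*$ follows a slanted segment to a height just beyond the other one.
This costs two corners per crossing.
At both ends, all $m$ wires lie above the axis and in the same order, so we can close them by disjoint nested paths over the top of the drawing, with four corners each.
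The resulting polygons have $(2^{m+1}-2)-2^m=2^m-2$ crossings.
As the strip is good, the axis meets the region of every set, and Lemma~\ref{lem:euler} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The sides of $n$ many $k$-gons lie on at most $nk$ lines, which cut the plane into $O(n^2k^2)$ cells.
Every region contains one of these cells, so $k=\Omega(2^{n/2}/n)$.

For the upper bound we may assume that $n$ is large.
We arrange the regions in a grid, as in a Karnaugh map.
Let $D_1$ and $D_2$ be the diagrams from Lemma~\ref{lem:axis} with $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ curves, and let $p:=2^{\lfloor n/2\rfloor}$ and $q:=2^{\lceil n/2\rceil}$.
We may assume that both lie in the box $(0,1)\times(-1,1)$.
Let $x_1<\dots<x_p$ and $y_1<\dots<y_q$ be the coordinates at which they meet the axis, and let $x_0:=y_0:=0$.

Cut $D_1$ along the axis and translate its upper half by~$(0,1)$.
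For $i<p$, join $(x_i,0)$ to $(x_i,1)$ by a vertical segment.
Join the last pair of ends by the path
\[ (x_p,0),\ (2,0),\ (2,1),\ (x_p,1). \]
The curves are again simple polygons, with the same $p-2$ crossings as before.
Do the same with~$D_2$, and reflect the result in the line $y=x$.
This produces horizontal segments from $(0,y_j)$ to $(1,y_j)$ for $j<q$, and the path $(0,y_q),(0,2),(1,2),(1,y_q)$.
All $n$ polygons have $O(2^{n/2}/n)$ sides.

The four halves lie in the four unit squares that share a side with $[0,1]^2$.
Hence curves from different diagrams meet only in the points $(x_i,y_j)$ with $i<p$ and $j<q$, and in the point~$(1,1)$.
The total number of crossings is
\[ (p-2)+(q-2)+(p-1)(q-1)+1=2^n-2. \]
In~$D_1$, the axis meets all $p$ regions, and it starts and ends in the unbounded one.
So the intervals $(x_{i-1},x_i)$ for $i\in[p]$ lie in $p$ different regions, and similarly for~$D_2$.
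Passing from one column of the grid to the next, we cross the same curve as when passing between the corresponding intervals, and likewise for the rows.
Therefore the $2^n$ cells $(x_{i-1},x_i)\times(y_{j-1},y_j)$ lie in the regions of $2^n$ different sets.
By Lemma~\ref{lem:euler}, the polygons form a simple Venn diagram.
\end{proof}

\section{Proof of Theorem~\ref{thm:ind}}
\label{sec:ind}

In this section we use the terms `present', `bend' and `crossing' for arbitrary families of convex piecewise linear functions.
Note that independence of polygons, and presence of a set at a given point, are preserved under small perturbations.

\begin{proof}[Proof of the upper bound]
For even~$m$, let $h(m)$ be the largest number of \emph{halving points} in an arrangement of $m$ non-vertical lines, no three through a point.
These are the intersection points with exactly $m/2-1$ lines below them, and they are dual to the halving lines of a point set.
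T\'oth~\cite{Tot01} proved that $h(m)\ge m\,e^{\Omega(\sqrt{\ln m})}$.

Let $b:=\lceil5\sqrt{n\ln n}\rceil$, and let $m$ be the largest even integer with $mb\le n$.
In an arrangement with $h(m)$ halving points, replace every line by a bundle of $b$ very close parallel lines.
Restrict these lines to an interval that contains all their crossings, and add $\lfloor(n-mb)/2\rfloor$ constant functions at the bottom and $\lceil(n-mb)/2\rceil$ on top.
Each halving point becomes a grid.
In this grid, for all $1\le i,j\le b-1$, a set of size $\lfloor n/2\rfloor-b+i+j$ is present that contains $i$ lines of one bundle and $j$ lines of the other.
It splits no further bundle, so different halving points give different sets.
Consequently, for every size within $b/4$ of~$n/2$, at least $bh(m)/2$ sets of this size are present somewhere.

Take $t:=\lceil6\beta_n\ln n/(bh(m))\rceil$ copies of this family, and label the functions of each copy by an independent uniformly random permutation of~$[n]$.
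A fixed set whose size is within $b/4$ of~$n/2$ is missed by all copies with probability at most $\exp(-tbh(m)/(2\beta_n))\le n^{-3}$.
By Hoeffding's inequality, the fraction of sets of other sizes is at most $2\exp(-b^2/(8n))\le2n^{-3}$.
So for some choice of the labels, at most $3\cdot2^n/n^3$ sets are missed.
For each of them we take a family of constant functions in which it is present.

We concatenate all these families as in Section~\ref{sec:strips}.
The orders at their ends need not match, but this only creates additional crossings.
The result is a family of $n$ convex functions with $O(t+2^n/n^3)$ bends each, in which every set is present somewhere.
Closing the graphs to convex polygons as in Lemma~\ref{lem:polygons}, and perturbing them, gives an independent family.
Since $h(m)\le m^2\le n$, we obtain
\begin{equation}
\label{eq:halving}
\ki(n)=O\left(\frac{2^n\ln n}{\sqrt n\cdot b\,h(m)}\right).
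\end{equation}
The claim follows from T\'oth's bound, as $bm\ge n/2$ and $m\ge n^{1/3}$ for large~$n$.
\end{proof}

For the lower bound we adapt Dey's argument~\cite{Dey98} from lines to convex functions.
It uses the crossing lemma~\cite{ACNS82}: every straight-line drawing of a graph with $p$ vertices and $e\ge4p$ edges has $\Omega(e^3/p^2)$ pairs of crossing edges.

\begin{proof}[Proof of the lower bound]
Consider an independent family of $n$ convex $k$-gons, with the origin inside all of them.
The $i$th polygon bounds a set $\{g_i\le1\}$, where $g_i$ is a maximum of at most $k$ linear forms.
At a point of the region of~$S$ we have $g_i<1<g_j$ for all $i\in S$ and $j\notin S$.
By homogeneity, $S$ is therefore present somewhere in one of the two families $(g_i(x,1))_{i\in[n]}$ and $(g_i(x,-1))_{i\in[n]}$.

Let $L:=\{j\in[n]\mid|j-n/2|\le\sqrt n\}$.
By Chebyshev's inequality, at least $2^{n-2}$ sets with size in~$L$ are present in one of the two families, and we fix this family.
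We perturb the lines that carry its linear pieces into general position, and restrict the functions to a long compact interval, so that all these sets are still present.
We cut this interval at generic points into at most $k$ parts, each containing at most $n$ bends.
Say that a crossing has \emph{level~$j$} if exactly $j-1$ graphs pass below it.
The set of size~$j$ that is present changes only at crossings of level~$j$.
So it suffices to show that in each part, the number~$e$ of crossings with level in~$L$ is $O(n^{5/3})$.

Fix a part.
It contains at most $2n$ linear pieces.
The number of crossings of two graphs exceeds their combined number of bends by at most one, so the part contains $O(n^2)$ crossings in all.
For each $j\in L$, we split the portions of the graphs that are among the $n-j$ highest into $n-j$ \emph{chains}.
A chain follows a graph from left to right, except that at a crossing of level~$j$ it continues on the other graph, which has the larger slope.
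Thus every chain is a convex function, and every crossing of level $j\in L$ is a bend of a chain, which we associate with it.
Any crossing lies on at most $2|L|$ chains.

Map a piece $ax+b$ to the point~$(a,b)$, and for each of the $e$ crossings, join the points of its two pieces by a segment.
This is a straight-line drawing of a graph with at most $2n$ vertices and $e$ edges.
An interior point of the edge of a crossing~$v$ corresponds to a line that touches the associated chain in~$v$ and lies strictly below it elsewhere.
If the edges of $v$ and~$v'$ cross, then one line touches the associated chains $f$ and~$f'$ in this way.
Hence $f<f'$ at the abscissa of~$v$, and $f>f'$ at the abscissa of~$v'$.
The leftmost point in between at which $f$ and~$f'$ meet is a crossing, and we charge the pair of edges to this crossing together with the two chains.

For fixed $f$ and~$f'$, the segments~$vv'$ that arise are distinct edges of the lower convex hull of the two chains.
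Their $x$-ranges have disjoint interiors, so nothing is charged twice.
The drawing thus has $O(n^2|L|^2)=O(n^3)$ pairs of crossing edges.
By the crossing lemma we have $e<8n$ or $e^3/n^2=O(n^3)$, so $e=O(n^{5/3})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:congruent}}

\begin{proof}[Proof of Theorem~\ref{thm:congruent}]
Consider the Venn strip that Lemma~\ref{lem:assemble} with $r=0$ builds from $\Delta(12\cdots(n-1))$, with the new wire~$n$.
It consists of $\Delta(12\cdots n)$ and one move.
If the wires of a strip appear somewhere in the order~$\alpha$, then the wires of its double appear somewhere in the order~$z\alpha$.
So by induction, our strip passes through the order $n\cdots21$.
Its $2^n-2$ crossings therefore form two sequences of adjacent transpositions, one leading from $12\cdots n$ to $n\cdots21$ and one leading back.

The functions $i\sin\theta$ for $i\in[n]$ switch between these two orders at $\theta=0$ and $\theta=\pi$.
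Let $\delta:=1/(8n^2)$.
We modify these functions within distance~$\delta$ of~$\pi\mathbb Z$, keeping their absolute values at most $n\delta$ there, to obtain smooth $2\pi$-periodic functions~$g_i$ that perform the two sequences of transpositions by transversal crossings and have no other common points.
The differences $u_i(\theta):=g_i(\theta)-i\sin\theta$ satisfy $|u_i|\le2n\delta=1/(4n)$.
We define
\[ f(\theta):=\sum_{j=1}^nu_j\Big(\theta-\frac{j\pi}n\Big)\quad\text{and}\quad h_i(\theta):=f\Big(\theta+\frac{i\pi}n\Big)+i\sin\theta. \]
The summands of~$f$ have disjoint supports, so $|f|\le1/(4n)$.
If $\theta$ is within distance $\pi/(2n)$ of~$\pi\mathbb Z$, then only the summand with $j=i$ contributes to~$h_i(\theta)$, so $h_i(\theta)=g_i(\theta)$.
For all other~$\theta$ we have $|\sin\theta|\ge1/n$, so the values $h_i(\theta)$ are in the same strict order as the values $i\sin\theta=g_i(\theta)$.
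Hence the functions~$h_i$ also perform the two sequences of transpositions.

For small $\varepsilon>0$, the curve~$K$ with radial function $1+\varepsilon f(\theta)$ has positive curvature, so it is convex.
Let $K_i$ be obtained by rotating~$K$ around the origin by the angle $-i\pi/n$ and then translating it by~$(0,\varepsilon i)$.
By the implicit function theorem, the radial function of~$K_i$ depends smoothly on $\theta$ and~$\varepsilon$, and it equals $1+\varepsilon h_i(\theta)+O(\varepsilon^2)$, with the error measured in the $C^1$-norm.
Transversal crossings are stable under such perturbations.
So for small~$\varepsilon$, the curves~$K_i$ form an independent family with exactly $2^n-2$ crossings, each of them a transversal crossing of two curves.
This remains true if we replace $K$ by a sufficiently fine inscribed polygon, and Lemma~\ref{lem:euler} completes the proof.
\end{proof}

\section{Remarks and open problems}

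We end with one consequence of our proofs and several questions that they leave open.

\begin{itemize}[leftmargin=4mm]
\item
For convex diagrams, few crossings and few corners are conflicting goals.
Convex diagrams can have as few as $\beta_n=\binom n{\lfloor n/2\rfloor}$ crossings~\cite{BR98,BGR99}.
In such a diagram of polygons, the crossings with $d(v)<\sqrt n/2$ contribute at most $2^{n-1}$ to~\eqref{eq:total}.
By Lemma~\ref{lem:band} with $w=n$, the others contribute~$O(s)$.
So the diagram has $\Omega(2^n)$ sides in total, which exceeds the optimum by a factor of order~$\sqrt n$.

\item
We did not optimize the constants in Theorem~\ref{thm:convex}, and it says nothing new about small cases such as $\kc(8)$.
Does $\kc(n)\cdot n^{3/2}/2^n$ converge, and if so, is the limit the same for simple diagrams?

\item
What is the order of magnitude of~$\ki(n)$?
By~\eqref{eq:halving}, every lower bound for it gives an upper bound for the number of halving lines.
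For example, $\ki(n)\ge2^n/n^{3/2+o(1)}$ would imply $h(m)=m^{1+o(1)}$.
A recent preprint~\cite{Ope26} improves Dey's bound $h(m)=O(m^{4/3})$ by a small power, and it would be interesting to know whether its method improves the exponent~$5/3$ in Theorem~\ref{thm:ind}.

\item
Can Theorems~\ref{thm:convex} and~\ref{thm:congruent} be combined?
That is, is there for every~$n$ a Venn diagram of $n$ congruent convex polygons with $O(2^n/n^{3/2})$ sides each?
\end{itemize}

\end{document}
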